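\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newcommand{\avg}{\mathop{\mathbb E}}
\newcommand{\myre}{\operatorname{Re}}

\begin{document}

\title[Finite definable sets in fields]{A uniformity theorem for finite definable sets in fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a field with arbitrary additional structure cannot define, in one family, finite sets containing affine copies of all the finite subsets of a subfield $F$, unless a single formula shatters all the finite subsets of $F$.
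Here $F$ is any countable subfield which is algebraically closed or is not algebraic over a finite field.
No order, valuation or saturation is assumed.

There are two applications.
In an NIP expansion of a field of characteristic zero, the finite members of a definable family contain only arithmetic progressions of bounded length.
Moreover, they meet a progression of length $N$ in $N^{o(1)}$ points, and their subsets $A$ satisfy $|A+A| \geq |A|^{1+\delta}$ for a fixed $\delta>0$.
In positive characteristic, an infinite field expanded by any order of type $\omega$, or by any height comparison with the Northcott property, interprets arithmetic.
\end{abstract}

\subjclass[2020]{Primary 03C60; Secondary 03C45, 11B30, 12L05}
\keywords{NIP field, finite definable set, arithmetic progression, undecidability}
\maketitle

\section{Introduction}\label{sec:intro}
Multiplication restricts the finite sets which a tame structure can define.
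The structure $(\mathbb R,<,+,\mathbb Z)$ is NIP, although the finite intervals of integers form a definable family in it; see \cite{Wal} for this and related examples.
The real field behaves differently.
Building on \cite{H}, Hieronymi and Miller proved that, if an expansion of the real field does not define $\mathbb Z$, then its closed definable subsets of $\mathbb R$ with empty interior have Assouad dimension zero \cite{HM}.
Such a set does not contain arbitrarily long arithmetic progressions.
These results depend on the order and the topology of $\mathbb R$.

Families of finite sets are also a classical source of undecidability.
By a method of J.~Robinson \cite{R}, refined by Henson, a ring of algebraic integers is undecidable when it has a definable family with arbitrarily large finite members.
This method depends on divisibility, which is trivial in a field.

Neither tool is available in an abstract field, and the known results concern special classes.
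Duret proved that a pseudo algebraically closed field has the independence property unless it is separably closed \cite{D}.
Khoussainov, Nies, Rubin and Stephan proved that no infinite field has a presentation by automata on finite words \cite{KNRS}.
Such a presentation would give a decidable expansion by an order of type $\omega$.
Krupi\'nski, Tanovi\'c and Wagner proved that there is no almost linear minimal field \cite{KTW}.
Such a field would be the union of a definable chain of finite sets.
These results leave the following two questions open.
\begin{enumerate}
\item[(Q1)] Can an NIP expansion of a field of characteristic zero have a definable family of finite sets containing arbitrarily long arithmetic progressions?
\item[(Q2)] Can an infinite field of positive characteristic be expanded by an order of type $\omega$ so that its theory is decidable?
\end{enumerate}
We answer both in the negative.
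To our knowledge the answers are new even for algebraically closed fields, though we do not know a printed source posing the questions in this generality.

\begin{definition}
Let $\mathcal K=(K,+,\cdot,\ldots)$ be an expansion of a field.
A \textit{definable family} is the family of the fibers $E_b \subseteq K$, $b \in B$, of a definable set $E \subseteq B \times K$, where $B \subseteq K^n$ is definable.
A family $\mathcal S$ \textit{shatters} a finite set $D$ if every subset of $D$ has the form $S \cap D$ with $S \in \mathcal S$.
A subfield $F$ of $K$ is \textit{shattered in $\mathcal K$} if there is one definable family which shatters every finite subset of $F$.
An \textit{affine copy} of $P \subseteq K$ is a set $u+\lambda P$ with $u \in K$ and $\lambda \in K^\times$.
\end{definition}

No infinite subfield is shattered in an NIP structure.
Our main result is the following.

\begin{theorem}[Uniformity theorem]\label{thm:main}
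Let $\mathcal K$ be an expansion of a field $K$.
Let $F$ be a countable subfield of $K$ which is algebraically closed or is not algebraic over a finite field.
Suppose that $F$ is not shattered in $\mathcal K$.
Then, for every definable family $\mathcal E$, there is a finite set $P \subseteq F$ such that no finite member of $\mathcal E$ contains an affine copy of $P$.
\end{theorem}

The subfield $F$ need not be definable.
The case $F=\mathbb Q$ answers (Q1).
It also gives, in (3) below, a counterpart of the bound of Hieronymi and Miller which needs no topology.

\begin{theorem}\label{thm:zero}
Let $\mathcal K$ be an expansion of a field of characteristic zero in which $\mathbb Q$ is not shattered, for instance an NIP expansion.
Let $\mathcal E$ be a definable family.
\begin{enumerate}
\item[(1)] The lengths of the arithmetic progressions contained in finite members of $\mathcal E$ are bounded.
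\item[(2)] There is $\delta>0$ such that $|A+A| \geq |A|^{1+\delta}$ for every subset $A$ of every finite member of $\mathcal E$.
\item[(3)] For every $\gamma>0$, there is $C$ such that $|E \cap J| \leq C|J|^\gamma$ for every finite $E \in \mathcal E$ and every finite arithmetic progression $J \subseteq K$.
\end{enumerate}
\end{theorem}

A family of subsets of $K$ is \textit{cofinal} if every finite subset of $K$ is contained in one of its members.
The next theorem answers (Q2).

\begin{theorem}\label{thm:positive}
Let $\mathcal K$ be an expansion of an infinite field of positive characteristic which has a cofinal definable family of finite sets.
Then the family of all finite subsets of $K$ is definable.
The structure $\mathcal K$ interprets $(\mathbb N,+,\cdot)$, and its theory is undecidable.
\end{theorem}

In Section \ref{sec:invariance}, we show that the members of a definable family are almost invariant under translations, uniformly at all scales, when $F$ is not shattered.
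We use Furstenberg's dichotomy between weak mixing and eigenfunctions \cite{F}.
We also use the passage from many traces to a dense shattered set, which is familiar from entropy theory \cite{KL}.

Theorem \ref{thm:main} is proved in Section \ref{sec:uniform}.
Suppose that a set $E$ nearly contains a large box.
We choose $u$ and $v$ at random and consider the set $\{x \mid u+v/(c-x) \in E\}$.
Either this set approximates a prescribed pattern, or $E$ nearly contains a larger box.
The second alternative cannot occur forever when $E$ is finite.
Theorems \ref{thm:zero} and \ref{thm:positive} are deduced in Section \ref{sec:appl}.

We fix some conventions.
Definitions and interpretations may use parameters.
Arithmetic progressions have nonzero difference.
We write $1_E$ for the indicator function of $E$, $\triangle$ for the symmetric difference, and $\avg_{x \in \Phi}$ for the average over a nonempty finite set $\Phi$.

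\section{Almost invariance of definable sets}\label{sec:invariance}
In this section, $\mathcal K$ is an expansion of a field $K$ and $F$ is a countably infinite subfield.
We fix a F{\o}lner sequence $(\Psi_n)$ in $(F,+)$.
Thus the sets $\Psi_n$ are finite and nonempty, and $|(\Psi_n+a) \triangle \Psi_n|/|\Psi_n| \to 0$ for every $a \in F$.

\subsection{Approximate shattering}
We need two combinatorial theorems.

\begin{proposition}\label{prop:comb}
\begin{enumerate}
\item[(1)] {\rm (Sauer--Shelah \cite{Sa,Sh})} A family of subsets of an $n$-element set which shatters no set of more than $k$ elements has at most $\sum_{i \leq k}\binom ni$ members.
\item[(2)] {\rm (Density Hales--Jewett theorem \cite{FK})} Let $P$ be a finite set and $\delta>0$.
If $N$ is large enough, every subset of $P^N$ of density at least $\delta$ contains a combinatorial line.
This is a set of words obtained by letting the coordinates in a nonempty set take a common value $x \in P$, the other coordinates being fixed.
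\end{enumerate}
\end{proposition}

\begin{definition}
An \textit{obstruction} for a family $\mathcal S$ is a pair $(D,A)$ of finite sets $A \subseteq D \subseteq F$ such that $|(S \cap D) \triangle A|>|D|/100$ for all $S \in \mathcal S$.
\end{definition}

\begin{lemma}\label{lem:obstruction}
If $F$ is not shattered in $\mathcal K$, every definable family has an obstruction.
\end{lemma}
\begin{proof}
Suppose that $\mathcal S$ has no obstruction.
We show that the definable family of the sets $\{x \mid u+tx \in S\}$, where $u,t \in K$ and $S \in \mathcal S$, shatters every finite $P \subseteq F$.
We may assume $|P| \geq 2$.
Take $N$ from Proposition \ref{prop:comb}(2) for $\delta=1/4$.
Since $F$ is infinite, we can successively choose $t_1,\ldots,t_N \in F$ so that $w \mapsto \sum_i t_iw_i$ is injective on $P^N$.
Let $D$ be the image and put $n=|D|$.

The entropy bound for binomial sums gives
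\[
\sum_{i \leq n/100}\binom ni \leq 2^{0.09n} \quad\text{and}\quad \sum_{i \leq n/4}\binom ni \leq 2^{0.82n}.
\]
Every subset of $D$ differs from some trace $S \cap D$ in at most $n/100$ points.
Hence there are at least $2^{0.91n}$ traces.
By Proposition \ref{prop:comb}(1), $\mathcal S$ shatters a subset of $D$ with more than $n/4$ elements.
This subset contains the image $u+tP$ of a combinatorial line, and $t \neq 0$ by injectivity.
The assertion follows.
\end{proof}

\subsection{Characters and weak mixing}
\begin{lemma}\label{lem:character}
Let $\chi$ be a nontrivial character of $(F,+)$, and let $\Gamma$ be the closure of $\chi(F)$ in the unit circle.
Let $D \subseteq F$ be finite and let $U \subseteq \Gamma^D$ be open and nonempty.
There are $c \in F \setminus D$ and $r \in F$ such that
\[
\bigl(\chi(r/(c-x))\bigr)_{x \in D} \in U.
\]
\end{lemma}
\begin{proof}
The group $\Gamma$ is the whole circle in characteristic zero, and it is the group of $p$-th roots of unity in characteristic $p$.
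In both cases, a nontrivial character of $\Gamma^D$ has the form $z \mapsto \prod_x z_x^{n_x}$, where the integers $n_x$ are not all zero in $F$.
The rational function $\sum_x n_x/(X-x)$ is then nonzero.

Take a nonnegative continuous function $f$ supported in $U$, with Haar integral $3$.
Approximate $f-1$ uniformly within $1$ by a real-valued finite linear combination $Q$ of characters.
Then $Q \leq 0$ outside $U$ and $\int Q>0$.
Choose $c \in F \setminus D$ at which none of the rational functions associated with the nontrivial characters occurring in $Q$ vanishes.
We have $\avg_{r \in \Psi_n}\chi(ra) \to 0$ for every $a \in F^\times$.
Therefore
\[
\avg_{r \in \Psi_n} Q\bigl((\chi(r/(c-x)))_{x \in D}\bigr) \longrightarrow \int Q>0,
\]
and some $r$ has the required property.
\end{proof}

Consider a measure preserving action $(T^a)_{a \in F}$ of $(F,+)$ on a probability space $(X,\nu)$.
It is \textit{weakly mixing} if the diagonal action on $X \times X$ is ergodic.
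We use the mean ergodic theorem and the following standard dichotomy; see \cite{KL}.
If the action is ergodic and not weakly mixing, there are a nontrivial character $\chi$ of $F$ and a measurable function $\varphi$ with $|\varphi|=1$ such that $\varphi \circ T^a=\chi(a)\varphi$ almost everywhere for all $a \in F$.

The next lemma is the version for $F$ of Furstenberg's theorem on multiple weak mixing \cite{F}.
We include the usual van der Corput argument.

\begin{lemma}\label{lem:wm}
Suppose that the action is weakly mixing.
For distinct $a_1,\ldots,a_r \in F^\times$ and bounded measurable real functions $f_1,\ldots,f_r$, we have
\[
\avg_{t \in \Psi_n}\prod_{i=1}^r f_i \circ T^{ta_i} \longrightarrow \prod_{i=1}^r\int f_i\,d\nu \qquad\text{in } L^2(\nu).
\]
\end{lemma}
\begin{proof}
The case $r=1$ is the mean ergodic theorem, because $t \mapsto ta_1$ is an automorphism of $(F,+)$.
Let $r>1$.
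By induction, we may subtract a constant from $f_r$ and assume $\int f_r=0$.
We may also assume $|f_i| \leq 1$ for all $i$.

Put $v_t=\prod_i f_i \circ T^{ta_i}$.
For $h,h' \in F$, put $g_i=(f_i \circ T^{ha_i})(f_i \circ T^{h'a_i})$.
The induction hypothesis gives
\[
\avg_{t \in \Psi_n}\langle v_{t+h},v_{t+h'}\rangle
=\avg_{t \in \Psi_n}\int g_1\prod_{i \geq 2} g_i \circ T^{t(a_i-a_1)}\,d\nu
\longrightarrow \prod_{i=1}^r \int g_i\,d\nu.
\]
For fixed $k$, replacing $v_t$ by $\avg_{h \in \Psi_k}v_{t+h}$ changes its average over $\Psi_n$ by $o(1)$.
By convexity and the Cauchy--Schwarz inequality,
\begin{align*}
\limsup_n \Bigl\|\avg_{t \in \Psi_n}v_t\Bigr\|_2^2
&\leq \Bigl(\avg_{h,h' \in \Psi_k}\bigl|\langle f_r \circ T^{ha_r},f_r \circ T^{h'a_r}\rangle\bigr|^2\Bigr)^{1/2}\\
&=\Bigl\|\avg_{h \in \Psi_k}(f_r \otimes f_r) \circ (T \times T)^{ha_r}\Bigr\|_2.
\end{align*}
The last expression tends to zero as $k \to \infty$, since the diagonal action is ergodic.
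\end{proof}

\subsection{Invariance at all scales}
\begin{proposition}\label{prop:invariance}
Suppose that $F$ is not shattered in $\mathcal K$.
Let $\mathcal E$ be a definable family and $\varepsilon>0$.
There is a nonempty finite set $\Phi \subseteq F$ such that
\[
\avg_{w \in \Phi}\bigl|1_E(u+tw+t)-1_E(u+tw)\bigr| \leq \varepsilon
\]
for all $E \in \mathcal E$ and all $u,t \in K$.
\end{proposition}
\begin{proof}
Let $X \subseteq \{0,1\}^F$ be the closure of the set of the functions $w \mapsto 1_E(u+tw)$, where $E \in \mathcal E$ and $u,t \in K$.
It is a compact metrizable space on which $F$ acts by $(T^a\omega)(w)=\omega(w+a)$.

Suppose that the conclusion fails for every $\Phi=\Psi_n$, and let $\omega_n \in X$ witness the failure.
A weak limit point of the measures $\avg_{a \in \Psi_n}\delta_{T^a\omega_n}$ is invariant, and it gives mass at least $\varepsilon$ to the clopen set $\{\omega \mid \omega(0) \neq \omega(1)\}$.
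By ergodic decomposition, some ergodic invariant probability measure $\nu$ gives positive mass to this set.
Then both $\{\omega \mid \omega(0)=0\}$ and $\{\omega \mid \omega(0)=1\}$ have positive measure.
We reach a contradiction in each of two cases.
\medskip

\textbf{Case 1.} The action on $(X,\nu)$ is weakly mixing.

Let $A \subseteq D \subseteq F$ be finite, and take $b \in F \setminus D$.
Apply Lemma \ref{lem:wm} to the elements $x-b$ and the indicator functions of the sets $\{\omega \mid \omega(0)=1_A(x)\}$, for $x \in D$.
We obtain $t \in F$ and $\omega \in X$ such that $\omega(t(x-b))=1_A(x)$ for all $x \in D$.
By the definition of $X$, there are $E \in \mathcal E$ and $u',t' \in K$ with $A=\{x \in D \mid u'+t'x \in E\}$.
Thus $F$ is shattered, a contradiction.
\medskip

\textbf{Case 2.} There is an eigenfunction $\varphi$ of modulus one with a nontrivial character $\chi$.

After multiplying $\varphi$ by a constant of modulus one, we may assume that $Y=\{\omega \mid |\varphi(\omega)-1|<1/8\}$ has measure $\kappa>0$.
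Choose a function $\psi$ which depends only on the coordinates in a finite set $W \subseteq F$ and satisfies $\|\varphi-\psi\|_1 \leq \kappa/400$.
The set $Z=\{\omega \mid |\varphi(\omega)-\psi(\omega)| \geq 1/4\}$ has measure at most $\kappa/100$.

Let $\mathcal S$ consist of the sets
\[
\Bigl\{x \in K \setminus \{c\} \Bigm| \myre\psi\Bigl(\bigl(1_E(u+tw+\tfrac{v}{c-x})\bigr)_{w \in W}\Bigr)>0\Bigr\},
\]
where $E \in \mathcal E$ and $u,t,v,c \in K$.
The displayed condition is a fixed Boolean combination of $|W|$ membership conditions, so $\mathcal S$ is a definable family.
Let $(D,A)$ be an obstruction for $\mathcal S$.

The closure of $\chi(F)$ contains $1$ and an element with real part at most $-1/2$.
By Lemma \ref{lem:character}, there are $c \in F \setminus D$ and $r \in F$ such that the elements $a_x=r/(c-x)$ satisfy
\[
\myre\chi(a_x)>3/8 \quad (x \in A), \qquad \myre\chi(a_x)<-3/8 \quad (x \in D \setminus A).
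\]
Averaging over $Y$, we find $\omega \in Y$ at which all the eigenfunction equations hold and such that $T^{a_x}\omega \in Z$ for at most $|D|/100$ points $x \in D$.
For each remaining $x \in D$, we have
\[
|\psi(T^{a_x}\omega)-\chi(a_x)|<1/4+1/8,
\]
so $\myre\psi(T^{a_x}\omega)>0$ if and only if $x \in A$.
Choose $E,u,t$ such that $\omega(w)=1_E(u+tw)$ on the finite set $\bigcup_{x \in D}(W+a_x)$.
The member of $\mathcal S$ with parameters $E,u,t,v=tr,c$ differs from $A$ in at most $|D|/100$ points of $D$.
This contradicts the choice of $(D,A)$.
\end{proof}

\section{Proof of the uniformity theorem}\label{sec:uniform}
Throughout this section, $\mathcal K$, $F$ and $\mathcal E$ are as in Theorem \ref{thm:main}.
We may assume that $\mathcal E$ has a finite member.
We fix the set $\Phi$ given by Proposition \ref{prop:invariance} for $\varepsilon=10^{-6}$.

\subsection{Good sets}
All probability measures in this section have finite support.
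For such a measure $\mu$ on $K$ and $t \in K$, put
\[
\|t\|_\mu=\sup_{Z \subseteq K}|\mu(Z+t)-\mu(Z)|.
\]
The following properties are immediate.
\begin{itemize}
\item We have $\|-t\|_\mu=\|t\|_\mu$ and $\|t+t'\|_\mu \leq \|t\|_\mu+\|t'\|_\mu$.
\item We have $\|t\|_{\mu*\mu'} \leq \min\{\|t\|_\mu,\|t\|_{\mu'}\}$, where $*$ is additive convolution.
\item If $\mu'$ is the image of $\mu$ under $z \mapsto u+\lambda z$ with $\lambda \neq 0$, then $\|\lambda t\|_{\mu'}=\|t\|_\mu$.
\end{itemize}

\begin{definition}
A nonempty finite set $B \subseteq K$ is \textit{good for} $E$ if there are $u \in K$ and $\lambda \in K^\times$ such that $|E \cap (u+\lambda B)| \geq \frac{199}{200}|B|$.
\end{definition}

A set $E$ with arbitrarily large good sets is infinite.

\begin{lemma}\label{lem:amplify}
Let $E \in \mathcal E$, $\lambda \in K^\times$, and let $B \subseteq K$ be finite and nonempty.
Suppose that a probability measure $\mu$ satisfies $\mu(E) \geq 1/300$ and $\|\lambda wz\|_\mu \leq \varepsilon$ for all $w \in \Phi$ and $z \in B$.
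Then $B$ is good for $E$.
\end{lemma}
\begin{proof}
Let $z \in B$, $t=\lambda z$ and $Z=\{u \mid 1_E(u) \neq 1_E(u+t)\}$.
Integrating the inequality of Proposition \ref{prop:invariance} with respect to $\mu$ gives $\avg_{w \in \Phi}\mu(Z-tw) \leq \varepsilon$.
Hence $\mu(Z) \leq 2\varepsilon$.
It follows that
\[
\int_E \avg_{z \in B}\bigl(1-1_E(u+\lambda z)\bigr)\,d\mu(u) \leq 2\varepsilon.
\]
The integrand is at most $600\varepsilon<1/200$ for some $u \in E$.
\end{proof}

\subsection{Boxes}\label{sec:boxes}
In this subsection and the next one, we assume that $F$ is not algebraic over a finite field.
Let $(D,A)$ be an obstruction for the definable family of the sets
\begin{equation}\label{eq:test}
\{x \in K \setminus \{c\} \mid u+v/(c-x) \in E\} \qquad (E \in \mathcal E,\ u,v,c \in K).
\end{equation}
This family contains the empty set, so $m=|A|$ is positive.
Fix a finitely generated infinite subfield $F_0$ of $F$ containing $D \cup \Phi$.

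Let $\tau_1,\ldots,\tau_d$ be a transcendence basis of $F_0$ over the prime field.
Let $R$ be the subring it generates, and let $e_1,\ldots,e_s$ be a basis of $F_0$ over the fraction field of $R$.
In characteristic $p>0$, we have $d \geq 1$, and we put $I=\{1,\ldots,d\}$ and $\beta=p$.
In characteristic zero, we put $I=\{0,\ldots,d\}$ and $\tau_0=\beta=2$.

Tuples indexed by $I$ are compared entrywise.
For a tuple $n$ and an integer $a$, the tuple $n+a$ is obtained by adding $a$ to every entry.
For a tuple $n=(n_i)_{i \in I}$ of positive integers, define
\begin{align*}
M(n)&=\Bigl\{e_j\prod_{i \in I}\tau_i^{\alpha_i} \Bigm| 1 \leq j \leq s,\ 0 \leq \alpha_i<n_i\Bigr\},\\
B(n)&=\Bigl\{\sum_{t \in M(n)}\xi_t t \Bigm| \xi_t \in \{0,\ldots,\beta-1\}\Bigr\}.
\end{align*}
In characteristic $p$, the box $B(n)$ is the $\mathbb F_p$-span of $M(n)$.
In characteristic zero, it consists of the linear combinations of the elements $e_j\tau_1^{\alpha_1}\cdots\tau_d^{\alpha_d}$, $\alpha_i<n_i$, with integer coefficients in $[0,2^{n_0})$.
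In both cases $|B(n)|=\beta^{|M(n)|}$.

Let $\rho_n$ be the uniform probability measure on $B(n)$.
Let $\Sigma(n,H)$ be the set of the sums of at most $H$ elements of $M(n) \cup -M(n)$, with repetitions allowed.

\begin{lemma}\label{lem:boxes}
\begin{enumerate}
\item[(1)] We have $B(n) \subseteq \Sigma(n,\beta|M(n)|)$.
\item[(2)] If $z \in \Sigma(n,H)$ and $n' \geq n+L$ with $L \geq 0$, then $\|z\|_{\rho_{n'}} \leq 2^{-L}H$.
\item[(3)] For every finite $U \subseteq F_0$, there are $\sigma \in F_0^\times$ and a positive integer $C$ such that $\sigma a\,\Sigma(n,H) \subseteq \Sigma(n+C,CH)$ for all $a \in U$ and all $n$ and $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (1) follows from the definitions.
For (2), it suffices to treat $z \in M(n)$ and $H=1$.
In characteristic $p$, translation by $z$ preserves $B(n')$.
In characteristic zero, it adds an integer smaller than $2^{n_0}$ to one coordinate, which is uniformly distributed on $2^{n'_0}$ consecutive integers.

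For (3), take a nonzero $\sigma \in R$ such that all the elements $\sigma ae_j$ belong to $\sum_l Re_l$.
Take $C$ such that each of them belongs to $\Sigma((C,\ldots,C),C)$.
Multiplying by monomials and adding gives the inclusion.
\end{proof}

We now specify the set $U$.
Put
\[
G(X)=\prod_{x \in A}(X-x) \quad\text{and}\quad G_x(X)=G(X)/(X-x) \quad (x \in A).
\]
For $y \in D \setminus A$ and $0 \leq j \leq m$, put $r_{y,j}=y^j/G(y)$.
There is a polynomial $Q_{y,j} \in F_0[X]$ of degree less than $m$ such that
\begin{equation}\label{eq:division}
X^j=(X-y)Q_{y,j}(X)+r_{y,j}G(X).
\end{equation}
Let $U$ consist of $1$, the coefficients of the polynomials $G_x$ and $wQ_{y,j}$, and the elements $wr_{y,j}$, where $w$ ranges over $\Phi$.
Fix $\sigma$ and $C$ as in Lemma \ref{lem:boxes}(3).
None of these data depends on a particular member of $\mathcal E$.

\subsection{Growth of good boxes}
The next lemma lengthens one side of a good box by a fixed factor, at a small cost to the other sides.

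\begin{lemma}\label{lem:growth}
The following holds for all sufficiently large integers $h$.
Let $E \in \mathcal E$ and $i \in I$.
Let $n$ and $n'$ be tuples of integers in $[h/2,2h]$ such that
\[
n'_i \leq \Bigl(1+\frac1m\Bigr)\bigl(n_i-3\sqrt h\bigr) \quad\text{and}\quad n'_j \leq n_j-3\sqrt h \quad (j \neq i).
\]
If $B(n)$ is good for $E$, then so is $B(n')$.
\end{lemma}
\begin{proof}
Put
\[
L=\lfloor\sqrt h\rfloor, \qquad N=\lceil n'_i/(m+1)\rceil, \qquad c=\tau_i^N.
\]
Let $k$ and $k^+$ be the tuples obtained from $n'$ by replacing the $i$-th entry by $N$ and by $mN$, respectively.
Put $k^*=k+C+L$.
We have
\begin{equation}\label{eq:digits}
M(n') \subseteq \bigcup_{j=0}^m c^jM(k), \qquad c^j\,\Sigma(k+a,H') \subseteq \Sigma(k^++a,H') \quad (0 \leq j<m)
\end{equation}
for all $a \geq 0$ and all $H'$.

Put $H=\beta s(3h)^{|I|}$.
Note that $N \geq h/(2m+2)$ and $mN \leq n_i-3\sqrt h+m$.
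Hence the following conditions hold when $h$ is large, independently of $E$, $i$, $n$ and $n'$:
\begin{gather*}
c \notin D, \qquad k^++2C+2L \leq n, \\
\beta|M(k^*)| \leq H, \qquad \beta|M(n')| \leq H, \qquad 2mC^2H2^{-L} \leq \varepsilon.
\end{gather*}

Let $u_0$ and $\lambda$ witness that $B(n)$ is good.
Choose $z \in B(n)$ and $z^* \in B(k^*)$ independently and uniformly at random, and put
\[
u=u_0+\lambda z, \qquad v=\lambda\sigma G(c)z^*.
\]
The distribution $\mu$ of $u$ satisfies $\mu(E) \geq 199/200$.
Let $S$ be the random set \eqref{eq:test} with parameters $E,u,v,c$.
\medskip

\textbf{Claim.} There is $y \in D \setminus A$ which belongs to $S$ with probability greater than $1/100$.
\medskip

Let $x \in A$.
Then $v/(c-x)=\lambda\sigma G_x(c)z^*$.
By Lemma \ref{lem:boxes}(1), (3) and \eqref{eq:digits},
\[
\sigma G_x(c)z^* \in \Sigma(k^++2C+L,\,mCH).
\]
Lemma \ref{lem:boxes}(2) gives $\|v/(c-x)\|_\mu \leq mCH2^{-L} \leq \varepsilon$ for every value of $z^*$.
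Hence $x \notin S$ with probability at most $1/200+\varepsilon<1/100$.
If the claim failed, the expectation of $|(S \cap D) \triangle A|$ would be at most $|D|/100$.
This is impossible because $(D,A)$ is an obstruction.
The claim is proved.
\medskip

Fix such a point $y$.
Let $\mu_y$ be the distribution of $v/(c-y)$, and put $\mu'=\mu*\mu_y$.
The claim says that $\mu'(E)>1/100$.
Put $\lambda'=\lambda\sigma^2/(c-y)$.
For $w \in \Phi$, $t \in M(k)$ and $0 \leq j \leq m$, the identity \eqref{eq:division} gives
\begin{equation}\label{eq:split}
\lambda'wc^jt=\lambda\cdot\bigl(\sigma^2wQ_{y,j}(c)t\bigr)+\frac{\lambda\sigma G(c)}{c-y}\cdot\bigl(\sigma wr_{y,j}t\bigr).
\end{equation}
By Lemma \ref{lem:boxes}(3) and \eqref{eq:digits},
\[
\sigma^2wQ_{y,j}(c)t \in \Sigma(k^++2C,\,mC^2), \qquad \sigma wr_{y,j}t \in \Sigma(k+C,\,C).
\]
By Lemma \ref{lem:boxes}(2), the first summand on the right of \eqref{eq:split} has $\|\cdot\|_\mu$ at most $mC^22^{-L}$.
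The measure $\mu_y$ is the image of $\rho_{k^*}$ under multiplication by the nonzero element $\lambda\sigma G(c)/(c-y)$.
So the second summand has $\|\cdot\|_{\mu_y}$ at most $C2^{-L}$.
Consequently,
\[
\|\lambda'wc^jt\|_{\mu'} \leq 2mC^22^{-L}.
\]
By \eqref{eq:digits}, each $z' \in B(n')$ is a sum of at most $H$ elements of the form $c^jt$.
Thus $\|\lambda'wz'\|_{\mu'} \leq \varepsilon$ for all $w \in \Phi$ and $z' \in B(n')$.
Lemma \ref{lem:amplify} shows that $B(n')$ is good for $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} when $F$ is not algebraic over a finite field]
Write $B_h=B(h,\ldots,h)$ and $I=\{i_1,\ldots,i_r\}$.
Put
\[
g=\lceil 3\sqrt h\,\rceil \quad\text{and}\quad h'=\Bigl\lceil\Bigl(1+\frac{1}{2m}\Bigr)h\Bigr\rceil.
\]
For $0 \leq j \leq r$, let $n^{(j)}$ be the tuple whose entries are $h'+(r-j)g$ at $i_1,\ldots,i_j$ and $h-jg$ elsewhere.
When $h$ is large, all these entries lie in $[h/2,2h]$, and
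\[
h'+(r-j)g \leq \Bigl(1+\frac1m\Bigr)(h-jg) \qquad (1 \leq j \leq r).
\]
So Lemma \ref{lem:growth} applies to $n^{(j-1)}$ and $n^{(j)}$ with $i=i_j$.
We have $B(n^{(0)})=B_h$ and $B(n^{(r)})=B_{h'}$.
Hence there is $h_0$ such that, for all $h \geq h_0$ and all $E \in \mathcal E$, the box $B_{h'}$ is good for $E$ whenever $B_h$ is.

Put $P=B_{h_0}$.
If $E \in \mathcal E$ contains an affine copy of $P$, then $B_h$ is good for $E$ for arbitrarily large $h$.
Therefore $E$ is infinite.
\end{proof}

\subsection{The algebraic closure of a finite field}
In the remaining case, finite subfields replace the boxes.
We use a well-known consequence of Weil's estimate for character sums.

\begin{lemma}\label{lem:weil}
Let $\ell$ be a prime and $n$ a positive integer.
Let $q \equiv 1 \pmod \ell$ be a prime power which is large enough in terms of $\ell$ and $n$.
For all $A \subseteq D \subseteq \mathbb F_q$ with $|D| \leq n$, there is $c \in \mathbb F_q \setminus D$ such that $A$ is the set of those $x \in D$ for which $c-x$ is an $\ell$-th power in $\mathbb F_q$.
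\end{lemma}
\begin{proof}
Let $\chi$ be a multiplicative character of order $\ell$.
If $f=\prod_{x \in D}(X-x)^{n_x}$, where $0 \leq n_x<\ell$ and not all $n_x$ vanish, then $|\sum_c \chi(f(c))| \leq n\sqrt q$ by \cite[Theorem 5.41]{LN}.
By orthogonality, each prescribed tuple of $\ell$-th roots of unity equals $(\chi(c-x))_{x \in D}$ for $q\ell^{-|D|}+O(n\sqrt q)$ elements $c \notin D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} when $F=\overline{\mathbb F}_p$]
Take $\ell \in \{2,3\}$ different from $p$.
Let $(D,A)$ be an obstruction for the definable family of the sets
\[
S=\Bigl\{x \in K \Bigm| \exists z\ \Bigl(z^\ell=c-x \ \wedge\ \sum_{j<\ell}v_jz^j \in E\Bigr)\Bigr\},
\]
where $E \in \mathcal E$ and $c,v_0,\ldots,v_{\ell-1} \in K$.
Let $P$ be a finite subfield of $F$ which contains $D$, $\Phi$ and the $\ell$-th roots of unity, and which is large enough for Lemma \ref{lem:weil}.
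Let $L \supseteq P$ be a finite subfield which is good for $E \in \mathcal E$, with witnesses $u$ and $\lambda$.
It suffices to show that its extension $L'$ of degree $\ell$ is also good for $E$.

Choose $c \in L$ by Lemma \ref{lem:weil}.
Choose $v_0 \in u+\lambda L$ and $v_1,\ldots,v_{\ell-1} \in \lambda L$ independently and uniformly at random.
Let $\mu$ be the uniform measure on $u+\lambda L'$.

If $x \in A$, then $c-x$ has an $\ell$-th root $z \in L$, and $\sum_j v_jz^j$ is uniformly distributed on $u+\lambda L$.
So $x \in S$ with probability at least $199/200$.
If $x \in D \setminus A$, then each of the $\ell$ roots $z$ generates $L'$ over $L$, and $\sum_j v_jz^j$ has distribution $\mu$.
So $x \in S$ with probability at most $\ell\mu(E)$.
Since $(D,A)$ is an obstruction, we get $\mu(E)>1/300$.

The measure $\mu$ is invariant under translation by $\lambda L'$, and $\Phi \subseteq L'$.
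Hence $L'$ is good for $E$ by Lemma \ref{lem:amplify}.
\end{proof}

\section{Applications}\label{sec:appl}
\subsection{Sparseness in characteristic zero}
The use of quotients of differences in the following proof is borrowed from sum-product theory \cite{BKT}.
We also use Pl\"unnecke's inequality: the $n$-fold sumset of a nonempty finite subset $A$ of an abelian group has at most $(|A+A|/|A|)^n|A|$ elements \cite[Section 6.5]{TV}.

\begin{proof}[Proof of Theorem \ref{thm:zero}]
(1) Apply Theorem \ref{thm:main} with $F=\mathbb Q$.
The resulting set $P$ lies in a finite arithmetic progression.
Hence every sufficiently long progression contains an affine copy of $P$.

(2) The sets
\[
R(E)=\{(a-a')/(b-b') \mid a,a',b,b' \in E,\ b \neq b'\} \qquad (E \in \mathcal E)
\]
form a definable family, and $R(E)$ is finite when $E$ is.
Apply (1) to this family.
We obtain an integer $n=n(\mathcal E)$ such that, for every finite $E \in \mathcal E$, some $\xi \in \{1,\ldots,n\}$ does not belong to $R(E)$.
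The map $(a,b) \mapsto a+\xi b$ is then injective on $E \times E$.
For nonempty $A \subseteq E$, it maps $A \times A$ into the $(\xi+1)$-fold sumset of $A$.
Therefore
\[
|A|^2 \leq (|A+A|/|A|)^{n+1}|A|,
\]
and we can take $\delta=1/(n+1)$.

(3) Write $E+\xi\cdot E=\{a+\xi b \mid a,b \in E\}$.
Define definable families by
\[
\mathcal E_0=\mathcal E, \qquad \mathcal E_{k+1}=\{E+\xi\cdot E \mid E \in \mathcal E_k,\ \xi \in K\},
\]
and put $n_k=n(\mathcal E_k)$.
Start with $E_0=E$ and $J_0=J$.
Given a finite $E_k \in \mathcal E_k$ and a finite progression $J_k$, choose $\xi_k \in \{1,\ldots,n_k\} \setminus R(E_k)$ and put $E_{k+1}=E_k+\xi_k\cdot E_k$.
The set $J_k+\xi_k\cdot J_k$ lies in a progression $J_{k+1}$ with $|J_{k+1}| \leq (n_k+1)|J_k|$.
Injectivity gives $|E_{k+1} \cap J_{k+1}| \geq |E_k \cap J_k|^2$.
Hence
\[
|E \cap J|^{2^k} \leq |J_k| \leq |J|\prod_{j<k}(n_j+1).
\]
It remains to choose $k$ with $2^{-k} \leq \gamma$.
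\end{proof}

\begin{remark}
Theorem \ref{thm:zero} also applies to every $k$-dependent expansion of a field of characteristic zero; see \cite{CPT} for this notion.
Indeed, suppose that $\mathcal S$ shatters all finite subsets of $\mathbb Q$.
There are arbitrarily large finite sets $A_1,\ldots,A_k \subseteq \mathbb Q$ on whose product addition is injective.
They show that the formula $x_1+\cdots+x_k \in S$, with $S$ ranging over $\mathcal S$, has the $k$-independence property.
\end{remark}

\begin{example}
The structure $(\mathbb R,+,\cdot,2^{\mathbb Z})$ of van den Dries \cite{vdD} is NIP \cite{GH}.
The sets $\{1,2,4,\ldots,2^n\}$ form a definable family in it.
So Theorem \ref{thm:zero}(1) has no analogue for geometric progressions, and the bound in (3) cannot be improved to $o(\log|J|)$.
\end{example}

\subsection{Undecidability in positive characteristic}
The countably infinite fields not covered by Theorem \ref{thm:main} are shattered without any additional structure.
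This is essentially a special case of Duret's theorem \cite{D}.

\begin{lemma}\label{lem:duret}
Let $K$ be an infinite algebraic extension of $\mathbb F_p$ which is not algebraically closed.
Then $K$ is shattered in $(K,+,\cdot)$.
\end{lemma}
\begin{proof}
The absolute Galois group of $K$ is procyclic and nontrivial.
So $K$ has a cyclic extension of some prime degree $\ell$.

Suppose $\ell=p$.
By Artin--Schreier theory, $V=\{z^p-z \mid z \in K\}$ has index $p$ in $K$.
Apply Lemma \ref{lem:character} to a character with kernel $V$.
It shows that the sets $\{x \neq c \mid r/(c-x) \in V\}$ shatter every finite subset of $K$.

Suppose $\ell \neq p$.
Let $K'$ be obtained from $K$ by adjoining the $\ell$-th roots of unity.
Its degree over $K$ is prime to $\ell$, so $K'$ also has a cyclic extension of degree $\ell$.
By Kummer theory, some $a \in K'$ is not an $\ell$-th power in $K'$.
Let $\mathbb F_q \subseteq K'$ contain $a$ and the $\ell$-th roots of unity.
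The class of $a$ generates $\mathbb F_q^\times/(\mathbb F_q^\times)^\ell$.
Hence an element of $\mathbb F_q$ is an $\ell$-th power in $K'$ only if it is one in $\mathbb F_q$.
Taking $\mathbb F_q$ large and using Lemma \ref{lem:weil}, we see that the sets
\[
\{x \in K \mid c-x \text{ is an $\ell$-th power in } K'\} \qquad (c \in K')
\]
shatter every finite subset of $K$.
They form a definable family, as one sees by using coordinates with respect to a basis of $K'$ over $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Let $\mathcal E$ be a cofinal definable family of finite sets.
Passing to a reduct, we may assume that the language is finite.
Let $\mathcal K_0$ be a countable elementary substructure containing the parameters which define $\mathcal E$, and let $K_0$ be its universe.
The same formulas define a family of finite sets in $\mathcal K_0$.
This family is cofinal, because cofinality for $n$-element sets is a first-order statement for each $n$.

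The field $K_0$ is shattered in $\mathcal K_0$.
This follows from Lemma \ref{lem:duret} when that lemma applies.
Otherwise it follows from Theorem \ref{thm:main} with $F=K_0$, whose conclusion is incompatible with cofinality.
For each $n$, it is a first-order statement that a given definable family shatters all $n$-element sets.
Hence some definable family $\mathcal S$ in $\mathcal K$ shatters every finite subset of $K$.

Let $A \subseteq K$ be finite.
Choose $E \in \mathcal E$ containing $A$, and then $S \in \mathcal S$ with $E \cap S=A$.
Thus the definable family $\{E \cap S \mid E \in \mathcal E,\ S \in \mathcal S\}$ consists exactly of the finite subsets of $K$.

The rest is standard; compare \cite{BG}.
For finite $A,B \subseteq K$, there is $t \in K$ such that $(a,b) \mapsto a+tb$ is injective on $A \times B$.
A subset of $A \times B$ is coded by $A$, $B$, $t$ and its image under this map.
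We can therefore quantify over finite binary relations, and equinumerosity of finite sets is definable.
Its classes form a copy of $\mathbb N$.
Addition is defined by disjoint unions, and multiplication by the images of the above injections.
This interprets $(\mathbb N,+,\cdot)$.

Finally, let the parameters of the interpretation range over all the tuples for which it yields a model of Robinson's finitely axiomatized arithmetic.
The arithmetic sentences true in all these models form a consistent extension of that theory.
This extension is undecidable \cite{TMR}, and it is reducible to the theory of $\mathcal K$.
\end{proof}

\begin{corollary}\label{cor:height}
Let $K$ be an infinite field of positive characteristic.
Let $h:K \to \mathbb R$ be any function such that $\{x \mid h(x) \leq r\}$ is finite for every real $r$.
The expansion of $K$ by the relation $h(x) \leq h(y)$ is undecidable.
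In particular, every expansion of $K$ by an order of type $\omega$ is undecidable.
\end{corollary}
\begin{proof}
The sets $\{x \mid h(x) \leq h(y)\}$, $y \in K$, form a cofinal definable family of finite sets.
\end{proof}

\begin{example}
Multiplication is needed in Corollary \ref{cor:height}.
The additive group of a countably infinite field of characteristic $p$ is isomorphic to $\mathbb N$ with addition in base $p$ without carries.
This group is an automatic structure together with the usual order of $\mathbb N$, so the expansion is decidable.
Finiteness of the members is needed in Theorem \ref{thm:positive}.
The balls form a cofinal definable family in an algebraically closed nontrivially valued field, whose theory is decidable.
\end{example}

\end{document}
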